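# String Diagram Rewriting modulo Symmetric Frobenius Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Gadducci, Kissinger, Sobociński and Zanasi proved that rewriting string diagrams modulo a special commutative Frobenius algebra is double-pushout rewriting of hypergraphs with interfaces. We remove speciality, weaken commutativity to symmetry, and allow any finite number of algebras on a sort.

For one symmetric algebra, finitely many double-pushout rules implement each rewriting rule exactly. This fails without symmetry, and it fails for two algebras. In particular, the published completeness theorem for multiple Frobenius algebras needs to be replaced. We give a sound and complete interpretation by a possibly infinite family of rules with finitely many left-hand sides, and we characterise the rules for which a finite family suffices. One-step rewriting remains decidable in polynomial space.

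## 1. Introduction

The equations of a diagrammatic theory usually fall into two groups. Structural equations govern how wires bend, split and merge, while the others express the content of the theory. A useful representation of diagrams absorbs the first group, so that applying an equation of the second becomes a matter of graph matching.

The main theorem of [1] achieves this for one special commutative Frobenius algebra per sort. A rewriting step modulo that structure is exactly a step of double-pushout rewriting with interfaces (DPOI) on hypergraphs [1, Theorem 4.9].

Many examples lie outside these hypotheses. Matrix algebras are symmetric but not commutative, the algebras of two-dimensional field theories need not be special, and the ZX-calculus has two algebras on one object. An extension to several special commutative algebras is stated in [1, Theorem 6.16], but its completeness direction is false, already for the bialgebra law (Section 8).

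We prove the following.

1. **One algebra per sort.** For symmetric Frobenius algebras, special or not and commutative or not, each rule is implemented exactly by a finite DPOI system (Theorem 4.2).
2. **Several algebras per sort.** Each rule is implemented exactly, on normal forms, by an explicit DPOI system with finitely many left-hand sides (Theorem 5.5).
3. **The limits of finiteness.** A decidable criterion tells which rules have a finite implementation (Theorem 6.2). For algebras on one object, all rules have one if and only if there is a single algebra and it is symmetric (Corollary 6.4).
4. **Effectiveness.** A diagram may have infinitely many one-step reducts, but the one-step relation is in PSPACE, and in NP for two algebras (Theorem 7.2).

Sections 2 and 3 set up the syntax and the combinatorics. Section 4 treats one algebra and Section 5 treats several. Sections 6 and 7 concern finiteness and decidability, and Section 8 applies the results to interacting bialgebras.

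**Related work.** Two lines of work are relevant: (i) combinatorial descriptions of Frobenius structure, and (ii) graph rewriting for string diagrams.

For (i), we use the descriptions of commutative algebras by closed cobordisms [7, 8], of special commutative algebras by cospans [9], and of symmetric algebras by open cobordisms [10, 11]. Kock and Spivak [12] obtain non-special commutative algebras from homotopy pushouts. Our encoding uses ordinary pushouts, together with the familiar description of a ribbon graph by its corners.

For (ii), the closest results are those of [1] and its precursors [3, 4]. We take from [1, 3] the idea of giving each algebra its own colour. Further DPOI characterisations cover symmetric monoidal structure [2], commutative monoids [5] and traced comonoids [6]. All of them work inside the special commutative interpretation, and to our knowledge none treats the structures considered here. Our condition on pushout complements resembles the boundary complements of [2]. Replacing a rule by its quotients goes back to [13], and adding extended rules in order to rewrite modulo equations goes back to [14]. Section 7 adapts the classical algorithm for quadratic word equations [16].

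## 2. Syntactic foundations

### 2.1 Frobenius theories and rewriting

A *Frobenius algebra* is a monoid $(\mu,\eta)$ and a comonoid $(\delta,\epsilon)$ satisfying the Frobenius law. Write $\sigma$ for the symmetry. The algebra is

- *symmetric* if $\sigma;\mu;\epsilon=\mu;\epsilon$,
- *commutative* if $\sigma;\mu=\mu$,
- *special* if $\delta;\mu=\mathrm{id}$.

Fix a finite set of colours and a signature $\Sigma$ of *boxes*. Fix also a finite set $\Gamma$ of *converters* $\gamma:i\to j$, with a fixed-point-free involution sending $\gamma$ to $\gamma^{-1}:j\to i$.

Let $\mathbb D$ be the free coloured PROP on $\Sigma\uplus\Gamma$ with a symmetric Frobenius algebra on every colour. For each colour we choose whether to impose commutativity and whether to impose speciality. A colour without commutativity is called a *ribbon* colour. Let $\mathbb D_\Upsilon$ be the quotient of $\mathbb D$ by the equations $\Upsilon$: $\gamma;\gamma^{-1}=\mathrm{id}$.

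For a rule $\rho=\langle l,r\rangle$ in a PROP, $a\Rightarrow_\rho b$ means that
$$a=a_1;(\mathrm{id}\otimes l);a_2,\qquad b=a_1;(\mathrm{id}\otimes r);a_2$$
for some $a_1,a_2$. The cups $\cup=\eta;\delta$ make $\mathbb D$ and $\mathbb D_\Upsilon$ self-dual compact closed. Bending wires as in [1, Section 4], we may assume that $l,r:0\to K$ and $a,b:0\to J$. Then
$$a\Rightarrow_\rho b\iff a=l;c\ \text{ and }\ b=r;c\ \text{ for some context }c:K\to J.\tag{1}$$
We call interface positions *ports*, and identify rules that differ by a renaming of ports. We treat one rule at a time, since a system rewrites by the union of its rules.

### 2.2 Several algebras on one object

Let $\mathbb C$ be the PROP generated by a one-sorted signature $\Sigma$ and $n$ symmetric Frobenius algebras. Take colours $1,\dots,n$, put $\Sigma$ on colour $1$, and take converters $\gamma_i:1\to i$ for $i\geq2$, together with their inverses.

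Transporting the $i$-th algebra along $\gamma_i$ defines a functor $\mathbb C\to\mathbb D_\Upsilon$. Erasing colours and converters gives a left inverse. The converters give a natural isomorphism between the other composite and the identity. Thus the two functors form an equivalence, as in [1, Proposition 6.3]. Both are strict symmetric monoidal, so both preserve rewriting steps. It therefore suffices to study $\mathbb D_\Upsilon$.

### 2.3 Spiders

A *spider* is a connected diagram built from one Frobenius algebra. Its inputs and outputs are its *legs*.

**Proposition 2.1.** *Diagrams built from one symmetric Frobenius algebra correspond bijectively to finite families of spiders partitioning the legs. Spiders are compact connected oriented surfaces, classified by the following data.*

| Algebra | Legs | Recorded data |
|---|---|---|
| commutative | the boundary circles | genus |
| special commutative | the boundary circles | none |
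| ribbon | disjoint intervals in a non-empty boundary | cyclic order of the legs on each circle, genus, number of windows |
| special ribbon | as for ribbon | cyclic order of the legs on each circle, genus |

*A window is a boundary circle without legs. Composition glues the surfaces and forgets any unrecorded data.*

The first row is the theorem of [7, 8], and the third is the open case of [10, 11]. The diagram $\delta;\mu$ is a cylinder with one handle in the first row, and a strip with one window in the third. Imposing speciality therefore forgets exactly the corresponding number, which gives the other two rows.

We use two elementary facts. Gluing never decreases the total recorded genus or the total number of recorded windows. Gluing two different spiders along one leg adds their genera.

The spiders $\cup$, $\eta$ and $\cup;\mu;\epsilon$ are called the *cup*, the *unit* and the *circle*. We use these names regardless of which legs are inputs.

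## 3. Combinatorial foundations

### 3.1 Diagrams as graphs

A *graph* is a finite hypergraph over $\Sigma\uplus\Gamma$ with input and output ports, in which every node is a spider of its colour. The legs of a node are its incidences with hyperedges and its ports. Graphs compose by gluing spiders along matching ports.

**Proposition 3.1.** *Morphisms of $\mathbb D$ correspond bijectively, and compatibly with composition, to isomorphism classes of graphs.*

*Proof.* Gluing is associative and cups are neutral, so graphs form a coloured PROP. Send each Frobenius generator to its spider, and each other generator to a single hyperedge with a cup at each incidence. This defines a functor from $\mathbb D$.

By compact closure it suffices to consider diagrams without inputs. Each has the form $(\ulcorner f_1\urcorner\otimes\dots\otimes\ulcorner f_m\urcorner);F$, where $\ulcorner f\urcorner$ is a generator with its inputs bent around and $F$ contains only spiders. Its graph has hyperedges $f_1,\dots,f_m$, and its nodes are the spiders of $F$. Hence every graph occurs.

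If two such diagrams have isomorphic graphs, then after reordering the generators their second factors have the same spiders. They are equal by Proposition 2.1. ∎

We identify morphisms of $\mathbb D$ with graphs from now on.

### 3.2 Graphs as ordinary hypergraphs

The *encoding* $[a]$ of a graph $a$ is the following ordinary labelled hypergraph with interface.

- Each spider gives a node, its *centre*. The centre carries one unary "handle" hyperedge per unit of recorded genus, and one unary "window" hyperedge per recorded window.
- For ribbon colours, each boundary arc between consecutive legs gives a further node, a *corner*.
- Each leg is replaced by its centre and, for a ribbon colour, by the corners before and after it. At input ports the two corners are listed in the opposite order.

The corners record the cyclic orders, so $[a]$ determines $a$.

A context is *separated* if its input ports lie on distinct spiders. An input port of ribbon colour is *lone* if it is the only leg on its boundary circle.

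Let $T\subseteq K$ be a set of ribbon ports. For $l:0\to K$, obtain $[l]_T$ by closing the ports of $T$ with counits, encoding the result, and keeping the centres of those ports in the interface. Call this discrete interface $K_T$. For a context $c$ whose set of lone ports is $T$, obtain $[c]_T$ from $[c]$ by omitting the corners of those ports.

**Lemma 3.2.** *If $c$ is separated and its set of lone ports is $T$, then $[l;c]$ is the pushout of $[l]_T\leftarrow K_T\to[c]_T$.*

*Proof.* Attach the spiders of $c$ one at a time, beginning with the ports in $T$. Each is attached along at most one leg. So centres merge as in the pushout and genera add. This settles the commutative colours.

At a port in $T$, the effect on the boundary of $l$ is that of a counit, and the other circles of the attached spider are retained.

At any other ribbon port, two boundary circles are spliced. The corner before the port on each side merges with the corner after it on the other side, as in the pushout. The spliced circle retains a leg of $c$, so no window is created. ∎

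### 3.3 Double-pushout rewriting with interfaces

A DPOI step from $G\leftarrow J$ to $H\leftarrow J$ consists of two pushouts of hypergraphs
$$\begin{array}{ccccc}L&\leftarrow&K_T&\rightarrow&R\\ \downarrow&&\downarrow&&\downarrow\\ G&\leftarrow&C&\rightarrow&H\end{array}$$
and a map $J\to C$ through which both interfaces factor.

A pair $\langle l,r\rangle$ gives finitely many DPO rules $[l]_T\leftarrow K_T\to[r]_T$, one for each $T$. A step is *admissible* if its complement is $[c]_T$ for a separated context $c$ whose set of lone ports is $T$. For commutative colours, this says only that $K_T\to C$ is injective. For ribbon colours it also requires each corner to lie correctly between two legs, and the whole condition can be checked node by node.

Write $a\Rrightarrow_S b$ if there is an admissible step from $[a]$ to $[b]$ using a pair in $S$. By Lemma 3.2,
$$a\Rrightarrow_{\{\langle l,r\rangle\}}b\iff a=l;c\ \text{ and }\ b=r;c\ \text{ in }\mathbb D\text{ for a separated }c.\tag{2}$$

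## 4. Equivalence of syntax and combinatorics

A *core* is a context without hyperedges, in which each spider has an input, has genus zero and has no windows. We require in addition that

- a commutative spider has exactly one output;
- inputs and outputs alternate along each boundary circle of a ribbon spider.

There are finitely many cores with a given set of inputs.

**Lemma 4.1.** *Every context factors in $\mathbb D$ as $e;c'$, where $e$ is a core and $c'$ is separated.*

*Proof.* Consider a spider $z$ of the context with a non-empty set $P$ of input ports. If $z$ is commutative, split off the genus-zero spider with inputs $P$ and one output.

If $z$ is a ribbon spider, give $e$ a spider with one boundary circle for each circle of $z$ meeting $P$. Place the ports of $P$ on these circles in their original cyclic order, and follow each port $k$ by an output $k'$.

In $c'$, replace $z$ by discs $z_k$ for $k\in P$. The legs of $z_k$ are the input $k'$, followed by the legs of $z$ between $k$ and the next port of $P$ on that circle. Give the genus, the windows and the remaining circles of $z$ to one of the $z_k$. Gluing restores $z$. ∎

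Let $\mathrm{Core}(\langle l,r\rangle)$ be the finite set of pairs $\langle l;e,\ r;e\rangle$ with $e$ a core. Extend this notation to sets of rules by union.

**Theorem 4.2.** *For every rule $\rho$ on $\mathbb D$,*
$$a\Rightarrow_\rho b\quad\text{iff}\quad a\Rrightarrow_{\mathrm{Core}(\rho)}b.$$

*Proof.* By (2), the right side says that (1) holds with a context $e;c'$, where $e$ is a core and $c'$ is separated. By Lemma 4.1, every context has this form. ∎

When all colours are special commutative, a core just merges ports. An admissible step for that core is then an ordinary DPOI step for $\rho$ whose complement merges the same ports. Thus Theorem 4.2 contains [1, Theorem 4.9].

## 5. Rewriting modulo multiple Frobenius algebras

### 5.1 Normal forms

A *letter* is a converter $\gamma$ or its transpose $\gamma^{\mathsf T}$. A converter edge thus reads as a letter from either end. A *word* is a composable sequence of letters, and $w^{\mathsf T}$ is the word obtained by reading its path backwards.

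For a letter $x$, put $\bar x=(x^{-1})^{\mathsf T}$, and extend this letterwise to words. The letters $x$ and $\bar x$ are distinct and have the same type. In $\mathbb D_\Upsilon$ we have
$$\cup;(w\otimes\bar w)=\cup,\tag{3}$$
and the one-letter instances of (3) are equivalent to $\Upsilon$.

Choose a representative in each class of colours connected by converters. A *redex* is a node of one of the following two kinds.

- A *contractible* node is a cup whose legs lie on converter edges reading $x$ and $\bar x$ from that node. The edges are distinct, since $\bar x\neq x^{\mathsf T}$. To *contract* the node, delete it and both edges, and glue together the two legs at their far ends.
- A circle whose colour is not a representative is a redex. To *recolour* it, replace it by the circle of the representative colour.

A graph without redexes is *normal*.

**Proposition 5.1.** *Every graph $a$ reduces to a unique normal graph $\mathrm{nf}(a)$. Moreover, $a=b$ in $\mathbb D_\Upsilon$ if and only if $\mathrm{nf}(a)=\mathrm{nf}(b)$.*

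*Proof.* A contraction is exactly a one-letter instance of (3) in a context. So contractions generate equality in $\mathbb D_\Upsilon$. Recolouring is valid because the two-node cycle formed by $\gamma$ and $\gamma^{-1}$ contracts to the circle of either colour.

Contraction lowers the number of converter edges. Recolouring preserves that number and lowers the number of wrongly coloured circles. Hence reduction terminates.

For local confluence, recolouring commutes with every other reduction, and contractions with no common edge commute by associativity of gluing.

Two contractible nodes with exactly one common edge are the inner nodes of a path labelled $\gamma,\gamma^{-1},\gamma$. Either contraction leaves a single $\gamma$-edge between the same two legs.

Two contractible nodes with two common edges form a cycle. The resulting circles agree after recolouring. Newman's lemma completes the proof. ∎

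These reductions are rewriting steps in $\mathbb D$ for finitely many rules. By Theorem 4.2, normalisation is itself performed by a finite DPOI system.

### 5.2 Saturating a rule

Normalising $l;c$ may cancel parts of $l$ against parts of $c$, so that $l$ is no longer visible. We transfer the responsible parts of the context into the rule.

**Definition 5.2.** Let $l:0\to K$ be normal. A *move* for $l$ is a context $e$ which is the identity on some ports and has the following form on the others.

- It has a non-empty family of spiders, each carrying an input port.
- These spiders have $t\leq2$ further legs in total, each leading through one converter edge to an output.
- In $l;e$, all these spiders fuse into one node, and that node is a redex.

The *saturation* $\mathrm{Sat}(\rho)$ of $\rho=\langle l,r\rangle$ is the least set containing $\langle\mathrm{nf}(l),\mathrm{nf}(r)\rangle$ and closed under
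$$\langle l',r'\rangle\longmapsto\langle\mathrm{nf}(l';e),\ \mathrm{nf}(r';e)\rangle,\qquad e\text{ a move for }l'.$$

A *bare wire* is a cup whose two legs are ports. A move is *neutral* if $t=2$ and the ports on which it acts are exactly those of one bare wire. It then has the form $F;(x\otimes\bar x)$ on these ports, where $F$ has no hyperedges and $\cup;F=\cup$. Its only effect on the left-hand side is to change the colour of that wire to the target of $x$.

Define
$$\Phi(l)=3E+P+2U.$$
Here $E$ counts converter edges and $P$ counts ports. The number $U$ counts the nodes, other than cups, which have at least one leg and have only ports as legs.

**Lemma 5.3.** *A normal graph $l$ has finitely many moves. A neutral move preserves $\Phi$, and every other move satisfies $\Phi(\mathrm{nf}(l;e))<\Phi(l)$.*

*Proof.* The spiders of a move have at most $P+2$ legs in total. Their recorded genera and window numbers are bounded by those of a cup or a circle. Hence there are finitely many moves.

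Recolouring preserves $\Phi$. A contraction lowers $E$ by two and raises $U$ by at most one, so it lowers $\Phi$. It therefore suffices to compare $l$ with the graph obtained by reducing the redex created by $e$. Let $p\geq1$ be the number of ports on which $e$ acts.

If the redex is a circle, then $P$ falls, while $E$ and $U$ do not rise.

If it is contractible and $t\leq1$, then $E$ falls by at least one, $P$ does not rise, and $U$ rises by at most one.

If $t=2$, the nodes of $l$ fused into the redex have only ports as legs, and they are replaced by one bare wire. If $u$ of them are not cups, then $\Phi$ changes by $2-p-2u$. This is negative unless there is just one such node and it is a cup, which is the neutral case. ∎

**Lemma 5.4.** *Let $l_0$ and $c$ be normal. There is a factorisation in $\mathbb D$*
$$c=e_1;\dots;e_m;c'$$
*such that $e_k$ is a move for $l_{k-1}$, where $l_k=\mathrm{nf}(l_{k-1};e_k)$, and $l_m;c'$ is normal.*

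*Proof.* We use lexicographic induction on the number of converter edges of $c$ and the number of its input ports. If $l_0;c$ is normal, take $m=0$.

Otherwise let $v$ be a redex of $l_0;c$. Since both factors are normal, $v$ is formed by gluing along at least one port. Let $Z$ be the set of nodes of $c$ fused into $v$. Each carries an input port. Their remaining legs are legs of $v$. There are thus $t\leq2$ of these, and they lie on distinct converter edges whose far ends are outside $Z$.

The nodes of $Z$ and these edges form a move $e_1$. Delete them from $c$, and make the far legs of the deleted edges into input ports. This gives $c_1$ with $c=e_1;c_1$.

No redex is created by turning a leg into a port, so $c_1$ is normal. If $t>0$ it has fewer converter edges than $c$, and if $t=0$ it has fewer input ports. Apply the induction hypothesis to $l_1$ and $c_1$. ∎

### 5.3 Characterisation theorem for rewriting

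**Theorem 5.5.** *For every rule $\rho$ on $\mathbb D_\Upsilon$,*
$$a\Rightarrow_\rho b\quad\text{iff}\quad \mathrm{nf}(a)\Rrightarrow_{\mathrm{Core}(\mathrm{Sat}(\rho))}h\ \text{ for some }h\text{ with }\mathrm{nf}(h)=\mathrm{nf}(b).$$
*The system $\mathrm{Core}(\mathrm{Sat}(\rho))$ has finitely many left-hand sides.*

*Proof.* Write $\rho=\langle l,r\rangle$. Each pair in the system equals $\langle l;e,\ r;e\rangle$ in $\mathbb D_\Upsilon$ for some context $e$. Soundness follows from (1) and (2).

Conversely, choose a normal context $c$ witnessing $a\Rightarrow_\rho b$. Apply Lemma 5.4 to $\mathrm{nf}(l)$ and $c$. The moves produce a pair $\langle l_m,r_m\rangle\in\mathrm{Sat}(\rho)$.

The graph $l_m;c'$ is normal and equals $a$ in $\mathbb D_\Upsilon$, so it is $\mathrm{nf}(a)$. The graph $h=r_m;c'$ equals $b$ in $\mathbb D_\Upsilon$. Thus $\langle l_m,r_m\rangle$ rewrites $\mathrm{nf}(a)$ to $h$ in $\mathbb D$, and Theorem 4.2 supplies the DPOI step.

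Finally, any sequence of moves contains at most $\Phi(\mathrm{nf}(l))$ non-neutral ones. Each graph has finitely many moves, and neutral moves only change the colours of bare wires. Induction on the number of non-neutral moves gives finitely many left-hand sides. ∎

The saturation is thus generated by a finite automaton, whose states are the left-hand sides and whose transitions are the moves.

## 6. Finite implementations

A rule is *finitely branching* if every diagram has finitely many one-step reducts.

We use a generous notion of *finite implementation*. It consists of a finite set of DPO rules on finite hypergraphs, an arbitrary encoding of diagrams, arbitrary application conditions and an arbitrary decoding function. The reducts of a diagram must be exactly the decoded results of one step on its encoding.

A DPO rule has finitely many matches in a finite hypergraph, and each match has finitely many pushout complements up to isomorphism [15]. Hence a rule with a finite implementation is finitely branching.

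Call a bare wire *active* if some letter starts at its colour.

**Lemma 6.1.** *Let $l,r$ be normal. If $l$ has an active bare wire which is not a component of $r$ on the same ports, then $\langle l,r\rangle$ is not finitely branching.*

*Proof.* Let $p_1,p_2$ be the ports of the wire, and let $v_1,v_2$ be the nodes of $r$ carrying them. We first find a context after which, in normal form, some port lies on a unit on the left but not on the right.

Suppose $v_1$ is a cup joined by one converter edge to a unit. Then close $p_2$ with a counit. The wire becomes a unit, and the component of $v_1$ is unchanged.

Otherwise apply $x\otimes(\bar x;\epsilon)$ to $p_1,p_2$, choosing the letter $x$ so that $v_2$ does not become contractible. This is possible for the following reasons.

- If $v_1=v_2$, then this node is not a cup, by hypothesis.
- If $v_1\neq v_2$, then at most one of the choices $x$ and $\bar x$ makes $v_2$ contractible.

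By (3), the wire again becomes a unit. On the right, only $v_1$ can be a redex. If it is not, the remaining port lies on a node with an edge. If it is, contraction transfers the port to the neighbour of $v_1$ and leaves a normal graph. That neighbour is not a unit, because we have excluded the first case.

We have obtained a normal instance $\langle l',r'\rangle$ of the rule with a port $p$ as required. Some letter $y$ starts at the colour of $p$. Put
$$Q_y=\delta;\bigl(y\otimes(\bar y;\epsilon)\bigr),\qquad W=Q_y;Q_{y^{\mathsf T}}.$$
By (3), $\eta;W=\eta$. Applying $W^k$ at $p$ therefore gives $l'\Rightarrow r';W^k$ for every $k\geq1$.

Each graph $r';W^k$ is normal. Indeed, the node carrying $p$ was not a unit. After gluing to $\delta$, it has at least three legs, or positive recorded genus, or a recorded window. Every other new node has one leg, three legs or a port.

These graphs have different numbers of edges, so they are distinct in $\mathbb D_\Upsilon$. ∎

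**Theorem 6.2.** *For a rule $\rho$ on $\mathbb D_\Upsilon$, the following are equivalent, and it is decidable whether they hold.*

1. *$\mathrm{Sat}(\rho)$ is finite.*
2. *$\rho$ has a finite implementation.*
3. *$\rho$ is finitely branching.*
4. *For every $\langle l',r'\rangle\in\mathrm{Sat}(\rho)$, each active bare wire of $l'$ is a component of $r'$ on the same ports.*

*Proof.* Theorem 5.5 gives (1)⇒(2), and (2)⇒(3) was noted above. Every step by a member of $\mathrm{Sat}(\rho)$ is a step by $\rho$, so Lemma 6.1 gives (3)⇒(4).

Under (4), a neutral move changes the colour of one wire on both sides of the rule and does nothing else. The last paragraph of the proof of Theorem 5.5 then applies to whole rules, which gives (1).

To decide the conditions, enumerate the saturation until it closes or a violation of (4) appears. ∎

**Corollary 6.3.** *A rule has a finite implementation if every component of its normal left-hand side that contains a port also contains a box.*

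*Proof.* Moves and reductions preserve this property, so no bare wire appears. ∎

We can now classify the theories on one object, including the non-symmetric ones.

**Corollary 6.4.** *Consider the PROP generated by a signature containing $f:1\to1$ and by $n\geq1$ Frobenius algebras. Impose on each algebra any subset of symmetry, commutativity and speciality. Every rule has a finite implementation if and only if $n=1$ and the imposed laws include symmetry or commutativity.*

*Proof.* Sufficiency is Theorem 4.2. For necessity, consider $\langle\mathrm{id},f\rangle$. If $n\geq2$ and all the algebras are symmetric, Lemma 6.1 applies.

Suppose instead that neither symmetry nor commutativity is imposed on some algebra. Its Nakayama automorphism $\nu$ is an invertible diagram, characterised in linear models by $\epsilon(AB)=\epsilon(B\,\nu(A))$. We have
$$\mathrm{id}=\nu^k;\mathrm{id};\nu^{-k}\ \Rightarrow\ \nu^k;f;\nu^{-k}.$$

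Interpret this algebra as $M_2(\mathbb Q)$ with $\epsilon(A)=\mathrm{tr}(DA)$ and $D=\mathrm{diag}(3,3/2)$. It is special because $\mathrm{tr}(D^{-1})=1$, and $\nu(A)=DAD^{-1}$. Interpret every other algebra as the special commutative algebra of a basis of this space.

Choose $f$ with $f(E_{11})=E_{12}$. The $k$-th reduct sends $E_{11}$ to $2^{-k}E_{12}$, so the reducts are pairwise distinct. ∎

## 7. Deciding a rewriting step

Theorem 5.5 enumerates the reducts of a diagram. When there are infinitely many, it does not decide whether a given diagram is among them. We now address this question. The theory is fixed, genera and window numbers are written in unary, and "polynomial" refers to the size of $\rho,a,b$.

### 7.1 Chains

Consider the factor $F$ of a neutral move. Since $\cup;F=\cup$, its spiders have no recorded genus or windows. Each spider has an input, which leaves three possibilities.

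- There is one spider, with four legs.
- There is a counit on one input and a three-legged spider on the other.
- There are two spiders with two legs each. Both are cups, since a two-legged annulus would leave an output alone on its boundary circle.

In the last case $F$ is an identity or a symmetry. In the first two cases we call $F$ a *fork*, and we call its spider with at least three legs its *branch node*. There are finitely many forks.

A *chain* is a diagram
$$(w_0\otimes\bar w_0);F_1;(w_1\otimes\bar w_1);\dots;F_s;(w_s\otimes\bar w_s),$$
where the $F_k$ are forks and $w_1,\dots,w_s$ are non-empty words. By (3), any expression of this form sends a cup to a cup, even if some words are empty.

Let $c$ be normal with $l;c=a$ in $\mathbb D_\Upsilon$, and apply Lemma 5.4. There are polynomially many non-neutral moves, each of polynomial size. The final factor $c'$ also has polynomial size, because $l_m;c'=\mathrm{nf}(a)$.

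Between non-neutral moves, the neutral moves on different wires commute. Those on a single wire compose to a chain, up to a symmetry. Hence $c$ consists of a part of polynomial size and polynomially many chains, which we call its *$l$-chains*. Replacing any of them by another chain with the same end colours preserves $l;c=a$.

If also $r;c=b$, we similarly obtain the *$r$-chains* of $c$.

**Lemma 7.1.** *If $a\Rightarrow_{\langle l,r\rangle}b$, there is a normal witness whose $l$-chains and $r$-chains all have polynomially many forks.*

*Proof.* Take a normal witness $c$ with the fewest converter edges. By symmetry it suffices to bound its $l$-chains.

Call a branch node *inner* if its fork is neither first nor last in its chain. Each leg of an inner branch node starts a *strand*, that is, a path of converter edges through cups. The strand ends at the preceding branch node, at the following one, or at a counit. Call the leg *back*, *forward* or *pendant* accordingly. There is at least one back leg and at least one forward leg. The forward and pendant legs together number two, and their strands read $w$ and $\bar w$.

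All but polynomially many nodes of $c$ with at least three legs are inner branch nodes of $r$-chains. Fix a sufficiently large constant $M$. An $l$-chain exceeding a suitable polynomial length then contains consecutive inner branch nodes $z_1,\dots,z_M$ which are all inner in $r$-chains too. Strands determine the neighbours of an inner branch node. So these nodes are consecutive in a single $r$-chain, in the same or the opposite order.

Classify their legs according to the $l$-chain. By the choice of $M$, there are $p<q$, with $q-p$ even, such that $z_p$ and $z_q$ are isomorphic spiders by an isomorphism preserving the three classes.

Delete the forward and pendant strands of $z_p,\dots,z_{q-1}$, their counits, and the branch nodes strictly between $z_p$ and $z_q$. Replace $z_p$ and $z_q$ by one copy of their common spider. Give it the back strands of $z_p$ and the other strands of $z_q$.

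The $l$-chain remains a chain. So does the $r$-chain if it runs in the same order.

If it runs in the opposite order, then the back and pendant legs of each $z_k$ also number two. The number of forward legs of $z_k$ equals the number of back legs of $z_{k+1}$. Hence there are two cases.

- No $z_k$ has a pendant leg. The new node then retains the pair of back strands of $z_p$, as the $r$-chain requires.
- Every $z_k$ has one leg in each class. Let its forward and pendant strands read $s_k$ and $u_k$. The $l$-chain gives $u_k=\overline{s_k}$, and the $r$-chain gives $u_{k+1}=\overline{s_k^{\mathsf T}}$. Thus $u_{k+1}=u_k^{\mathsf T}$, and so $u_q=u_p$. The back and pendant strands of the new node therefore read the same words as those of $z_p$.

In both cases the $r$-chain remains a chain. We have obtained a witness with fewer converter edges, and normalising it adds none. This is a contradiction. ∎

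### 7.2 Reduction to word equations

**Theorem 7.2.** *Given $\rho,a,b$, deciding whether $a\Rightarrow_\rho b$ in $\mathbb D_\Upsilon$ is in PSPACE. For at most two symmetric algebras on one object, the problem is in NP. If these algebras are special commutative and there is a box $f:1\to1$, it is NP-complete.*

*Proof.* An *$l$-pattern* is a decomposition as in Section 7.1, with polynomially many forks, in which each non-empty word of a chain is replaced by a fresh variable with prescribed end colours. Each variable $X$ occurs twice, as $X$ and $\bar X$. Every substitution of words gives a context satisfying $l;c=a$.

We can guess and verify an $l$-pattern in polynomial time, guessing also the isomorphism $l_m;c'\cong\mathrm{nf}(a)$. Guess an $r$-pattern in the same way.

In both patterns, replace each maximal path of converter or variable edges through cups by one edge, labelled by the word that the path reads. Components that are cycles of cups are left unchanged. They contain no variables, because every edge of a chain is connected to an input port.

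Guess an isomorphism between the resulting graphs, ignoring the labels and directions of the new edges, and equate corresponding labels. This gives a system of word equations in which every variable occurs twice, in the forms $X,\bar X,X^{\mathsf T},\bar X^{\mathsf T}$.

If $a\Rightarrow_\rho b$, Lemma 7.1 shows that some guess gives a solvable system. Conversely, a solution gives a context satisfying both equations in (1). This remains true if the solution holds only up to cancellation of inverse letters.

*Solving the system.* First check that the end colours of each variable are joined by some word. We may nondeterministically erase any variable with equal end colours. We may also treat the first symbols on the two sides of an equation, as follows.

- Equal letters, or identical forms of one variable, are cancelled.
- If the symbols are different forms of one variable, they have equal values in any solution. That value is empty or is invariant under an order-reversing involution. The end colours thus agree, and the variable, which occurs nowhere else, can be erased.
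- Otherwise, in any solution with non-empty values, one symbol is a form $X$ of a variable whose value begins with the value of the other symbol $Y$. Substitute $YX'$ for $X$ and cancel the initial $Y$.

Each variable still occurs at most twice. The system never grows, since $X$ has at most one other occurrence. A solution after a step gives one before it.

Conversely, for a non-trivial solvable system, some step lowers the sum of the number of variables and the lengths of the sides under a solution. So the system is solvable exactly when these steps can make all its equations empty. This takes nondeterministic polynomial space, and Savitch's theorem gives PSPACE.

*Two algebras.* Give $\gamma_2$ and $\gamma_2^{\mathsf T}$ weight $1$, and their inverses weight $-1$. Up to cancellation, a word is determined by its initial colour and its weight. The weight can be any integer of the parity prescribed by the end colours. Transposition preserves weight and the bar negates it. Up to cancellation, the system is therefore a linear Diophantine system with parity constraints, which can be solved in polynomial time. With one algebra there are no variables.

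*Hardness.* Let $l=r$ be a tournament of $f$-edges on $k$ nodes, with one port on each node. Let $a=b$ be a simple graph with every edge replaced by two opposite $f$-edges. A $k$-clique gives a context by deleting the matched edges. Conversely, identifying the algebras turns $l;c=a$ into a graph homomorphism from the tournament to $a$. Its image is a $k$-clique, since $a$ has no loops. ∎

## 8. Example: interacting bialgebras

Take two special commutative algebras on one object and the bialgebra rule
$$\beta:\quad\mu_2;\delta_1\ \Rightarrow\ (\delta_1\otimes\delta_1);(\mathrm{id}\otimes\sigma\otimes\mathrm{id});(\mu_2\otimes\mu_2).$$
The identity wire contains an instance of its left-hand side, because
$$\mathrm{id}=(\mathrm{id}\otimes\eta_2);\mu_2;\delta_1;(\mathrm{id}\otimes\epsilon_1).\tag{4}$$

Theorem 6.16 of [1] asserts that every rewriting step is simulated by one DPOI step on an $\Upsilon$-normal form, followed by normalisation. The DPO rule is obtained by moving the boundary converters of the left-hand side to the right-hand side.

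For $\beta$, the resulting left-hand side contains a converter edge. The graph of $\mathrm{id}$ contains no edges, so there is no match. Thus the completeness direction of that theorem fails.

The gap is in its diamond property [1, Lemma 6.14]: an $\Upsilon$-redex can overlap the transformed left-hand side. The confluence assertion of [1, Lemma 6.6] also needs the recolouring of circles used in Proposition 5.1. The soundness direction, on which the reduction strategy of [1, Section 7] relies, is unaffected.

No other finite set of DPO rules repairs this. In the context (4), the right-hand side of $\beta$ becomes a normal graph containing a cycle of length four. Lemma 6.1 applies to this instance, so $\beta$ is not finitely branching. Theorem 5.5 implements it exactly, and Theorem 7.2 decides its steps.

The Hopf rule $\delta_1;\mu_2\Rightarrow\epsilon_1;\eta_2$ behaves differently. Its left-hand side is connected and has two parallel edges with the same label. Each endpoint of this pair always has two legs reading the same letter, so it never becomes contractible. No bare wire can appear, and Theorem 6.2 gives a finite implementation.

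## 9. Conclusions

The correspondence between string diagram rewriting and DPOI rewriting extends to every finite family of symmetric Frobenius algebras. With one algebra per sort, the implementation is always finite. With several, it is generated by a finite automaton, and Theorem 6.2 identifies exactly when it can be made finite.

Two questions remain open here. For non-symmetric algebras we have proved only that finite implementations need not exist, and we have not constructed an infinite one. For three or more algebras, we do not know whether one-step rewriting is in NP. By Section 7, it would suffice to extend the NP bound for quadratic equations in free groups [17] to systems involving the involution $w\mapsto\bar w$.

## References

1. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński, F. Zanasi. *String diagram rewrite theory I: Rewriting with Frobenius structure.* J. ACM 69(2), 2022. Numbering follows arXiv:2012.01847.
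2. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński, F. Zanasi. *String diagram rewrite theory II: Rewriting with symmetric monoidal structure.* arXiv:2104.14686.
3. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński, F. Zanasi. *Rewriting with Frobenius.* LICS 2018.
4. F. Zanasi. *Rewriting in free hypergraph categories.* arXiv:1712.09495.
5. A. Milosavljević, R. Piedeleu, F. Zanasi. *Rewriting for symmetric monoidal categories with commutative (co)monoid structure.* Log. Methods Comput. Sci. 21(1), 2025.
6. D. R. Ghica, G. Kaye. *Rewriting modulo traced comonoid structure.* arXiv:2302.09631.
7. L. Abrams. *Two-dimensional topological quantum field theories and Frobenius algebras.* J. Knot Theory Ramifications 5, 1996.
8. J. Kock. *Frobenius Algebras and 2D Topological Quantum Field Theories.* Cambridge University Press, 2004.
9. S. Lack. *Composing PROPs.* Theory Appl. Categ. 13, 2004.
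10. A. D. Lauda, H. Pfeiffer. *Open-closed strings: Two-dimensional extended TQFTs and Frobenius algebras.* Topology Appl. 155, 2008.
11. G. W. Moore, G. Segal. *D-branes and K-theory in 2D topological field theory.* arXiv:hep-th/0609042.
12. J. Kock, D. I. Spivak. *Homotopy composition of cospans.* arXiv:1602.08739.
13. A. Habel, J. Müller, D. Plump. *Double-pushout graph transformation revisited.* Math. Structures Comput. Sci. 11, 2001.
14. G. E. Peterson, M. E. Stickel. *Complete sets of reductions for some equational theories.* J. ACM 28, 1981.
15. M. Heumüller, S. Joshi, B. König, J. Stückrath. *Construction of pushout complements in the category of hypergraphs.* Electron. Commun. EASST 39, 2011.
16. V. Diekert, J. M. Robson. *On quadratic word equations.* STACS 1999.
17. O. Kharlampovich, I. G. Lysenok, A. G. Myasnikov, N. W. M. Touikan. *Quadratic equations over free groups are NP-complete.* arXiv:0802.3839.
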